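\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\lo}{\underline\theta}
\newcommand{\hi}{\overline\theta}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\textbf{Labels and Anchors: An Envelope Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An expert often pairs a costless label with a number that she must defend against a benchmark only she observes. \citet{B} shows that, when the conflict of interest is small, sender and receiver both prefer to do without the number. I give a simpler proof of this theorem. Integrating the sender's envelope condition against one explicit weight expresses each player's loss as the sum of a term common to both formats, a multiple of the lowest type's loss, and a positive term due to the anchor. The effect of the anchor on the cutoffs never has to be computed. The argument covers every hybrid equilibrium and needs no differentiability of strategies.
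\end{abstract}

\noindent\textbf{Keywords:} cheap talk, private anchors, lying costs, small bias, envelope theorem.

\noindent\textbf{JEL Codes:} D82, D83, C72.

\section{Introduction}

A referee recommends a revision and also fills in a score. A loan officer calls an applicant sound and also enters a default probability. The words are free, while the number is costly to move away from a private benchmark, or anchor. Since the number carries information, one might expect it to help. The culminating result of \citet[Theorem~5.6]{B} says otherwise. If the bias $d$ is small, both players strictly prefer the most informative cheap-talk equilibrium to a hybrid of labels and anchored numbers.

The comparison is delicate because both losses are of order $d$ and they differ only at order $d^2$. The original proof follows the partitions. It expands the boundary type's gain from the anchor to fifth order in the cell width and converts that gain into a correction to the width recursion. It then passes to differential equations for the cheap-talk widths and for their correction. Two further differential equations sign the net effect of wider cells and better information.

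I work with the sender's interim loss instead. This function is continuous across labels, so the increments of any weighted version of it telescope. The proof has three steps. First, the envelope theorem gives the increment over one cell, using only the leading term of the receiver's response to the number. Second, for a suitable weight, these increments add up to the ex ante loss. The anchor contributes a single integral with a nonnegative integrand, and the other second-order terms are common to both formats and need not be calculated. Third, the telescoping leaves the loss of the lowest type, which is controlled by counting labels.

The first and third steps also settle two points that the original argument leaves open. It takes the slope of the action rule from the posterior given the anchor itself, whereas I derive the required estimate for every equilibrium of the reporting stage. It also starts the difference in squared widths at zero, although its bounds only make the initial difference $O(d^2)$, the order of the effect being signed.

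The analysis builds on the partition equilibria of \citet{CS}. The idea of expressing welfare through the envelope condition and the lowest type's payoff comes from the study of mediation in the uniform-quadratic model by \citet{GHPS}. My weighted identity extends theirs, asymptotically, to general primitives and anchored reports. The bound on the lowest type's cheap-talk loss is the NITS condition of \citet{CKS}. \citet{D} gives the first-order approximation of cheap talk with a small bias, and the first-order width profile used below also appears in \citet{B}. Finally, \citet{M} shows that a receiver's private signal can crowd out cheap talk, a mechanism close to the one at work here.

\section{The Model}

\subsection{Environment and preferences}

The state $\theta$ has density $g$ on $\Theta=[\lo,\hi]$. The sender learns $\theta$ and picks a costless label. She then learns her anchor $b$ and picks a report $r\in\R$. The receiver sees the label and the report and takes an action $a$. Up to terms that depend on the state alone, the receiver's and the sender's losses are
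\[
\ell_R(a-\theta)\qquad\text{and}\qquad \ell_S\bigl(a-\theta-d\delta(\theta)\bigr)+c\phi(r-b),
\]
where $c,d>0$.

\begin{assumption}\label{ass}
The primitives satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item The density $g\in C^4$ is positive and log-concave. The bias profile $\delta\in C^2$ is positive and nondecreasing.
\item Each $\ell_i\in C^5$ is even, with $\ell_i''>0$ on the range of errors generated by actions in $\Theta$.
\item The anchor is $b=\beta_0+\beta\theta+\sigma\xi$, with $\beta\ne0$, $\sigma>0$ and $\xi$ independent of $\theta$. The density $\omega\in C^2$ of $\xi$ is positive and even, $(\log\omega)''$ is bounded, and $\E e^{\nu|\xi|}<\infty$ for some $\nu>0$.
\item The cost $\phi$ is continuous, $\phi(0)=0$, and $\phi(x)\ge\kappa x^2$ for some $\kappa>0$.
\end{enumerate}
\end{assumption}

These conditions follow from the hypotheses of Theorem~5.6 in \citet{B}, namely his Assumption~5.5 with Assumptions~2.1, 4.1 and~5.3 in force. Rescaling utilities and $c$, I normalize $\ell_i(0)=0$ and $\ell_i''(0)=2$. Let $q(b\mid\theta)$ be the density of the anchor and $\E_\theta$ the expectation given $\theta$. Define
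\[
s=g'/g,\qquad S=S_\theta(b)=\partial_\theta\log q(b\mid\theta),\qquad \I=\E_\theta[S^2].
\]
The Fisher information $\I$ is positive and independent of $\theta$.

\subsection{Strategies and equilibrium}

A \emph{continuation} on a cell $I=[t_-,t_+]$ is a pure-strategy equilibrium of the reporting game with the prior truncated to $I$, whose action rule $a:\R\to I$ is nondecreasing. Its report rule is denoted $R=R(\theta,b)$.

\begin{definition}
A hybrid equilibrium consists of cutoffs $\lo=t_0<\dots<t_N=\hi$ and a continuation on each cell $[t_{k-1},t_k]$, such that every type, before seeing her anchor, weakly prefers the label of her own cell. A cheap-talk equilibrium is defined in the same way without the report. It is most informative if no other has more cells.
\end{definition}

Every regular hybrid equilibrium of \citet[Definition~5.1]{B} qualifies. As in his theorem, the existence of a hybrid equilibrium is not part of the claim.

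Let $V_i(\theta)$ be player $i$'s expected loss in state $\theta$, including the reporting cost when $i=S$. Let $L^i=\int gV_i$ and $W^i=-L^i$. The subscript $H$ refers to a hybrid equilibrium and $C$ to a most informative cheap-talk equilibrium. The loss from each label is continuous in the type, so $V_S$, as the minimum of these losses, is continuous on $\Theta$.

\section{Hybrid versus Cheap Talk}

\subsection{The ranking}

Define
\[
y(\theta)=\tfrac23\,g(\theta)^{-2/3}\int_{\lo}^{\theta}\delta g^{2/3},
\qquad
w(\theta)=\tfrac13\,g(\theta)^{2/3}\int_{\theta}^{\hi}g^{1/3},
\]
so that
\begin{equation}\label{eq:yw}
3y'+2sy=2\delta,\qquad 3w'-2sw=-g,\qquad y(\lo)=w(\hi)=0.
\end{equation}

\begin{theorem}\label{thm}
Under Assumption~\ref{ass}, the constant $G=\I\int_\Theta wyy'$ is strictly positive. For every $G'\in(0,G)$ there is $\bar d>0$ such that, for all $d\in(0,\bar d)$, every hybrid equilibrium and both $i\in\{R,S\}$,
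\[
W^i_C(d)-W^i_H(d)\ge G'd^2>0 .
\]
\end{theorem}

The variance of the state within a label turns out to be about $dy(\theta)$, and $w$ is the weight placed on the envelope condition. The constant $G$ agrees with the coefficient in the original proof.

\subsection{A single label}

For a cell with width $h$ and midpoint $m$, put
\[
u=\theta-m,\qquad v=h^2/12,\qquad \epsilon=h+d,\qquad \tau=h^2+d .
\]
Write $\av{\cdot}$ for the Lebesgue average over the cell, so that $\av{u^2}=v$. In expansions, a function of the state that appears as a coefficient outside an average is evaluated at $m$. Let $a^0$ be the receiver's best action given the cell alone, and let
\[
V_R^0(\theta)=\ell_R(a^0-\theta),\qquad V_S^0(\theta)=\ell_S\bigl(a^0-\theta-d\delta(\theta)\bigr).
\]
Then $D_i=V_i-V_i^0$ is the effect of adding the number to a fixed cell.

\begin{lemma}\label{lem:anchor}
As $\epsilon\to0$, uniformly over cells, continuations and states in the cell,
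\[
D_i(\theta)=\I v(v-2u^2)+o(\epsilon^2\tau),\qquad
\av{D_S'}=2\I v(2sv-d\delta)+o(\epsilon^2\tau).
\]
\end{lemma}

Little is at stake inside a narrow cell, so the sender reports nearly her anchor and the receiver moves the action by about $vS$. Adding a Taylor expansion of $V_i^0$ gives the identity on which the proof rests. In the next two statements, $\I$ is to be read as zero for cheap talk.

\begin{lemma}\label{lem:cell}
Fix $\psi\in C^3(\Theta)$. Uniformly as $\epsilon\to0$,
\begin{align}
\av{gV_i}&=gv+Q_i-\I gv^2+o(\tau^2),\label{eq:loss}\\
\av{(\psi V_S)'}&=(3\psi'-2s\psi)v+2d\av{\psi\delta}+Q_\psi\notag\\
&\qquad+\I v\bigl\{(4s\psi-5\psi')v-2d\psi\delta\bigr\}+o(\tau^2).\label{eq:env}
\end{align}
Here $Q_i$ and $Q_\psi$ are quadratic forms in $(v,d)$. Their coefficients are continuous in $m$ and are the same for both formats.
\end{lemma}

\subsection{Adding up the labels}

The weight $\psi=g^{2/3}$ removes the first term of \eqref{eq:env} and so gives the size of the cells. The weight $\psi=w$ makes that term cancel the first term of \eqref{eq:loss} and so gives welfare. Call a sequence of equilibria of one format \emph{fine} if $d\to0$, the largest cell width tends to zero, and $V_S(\lo)=O(d^2)$.

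\begin{proposition}\label{prop}
(i) There are constants $K_i$, common to both formats, such that along every fine sequence
\begin{equation}\label{eq:welfare}
L^i=2d\int_\Theta w\delta+K_id^2+w(\lo)V_S(\lo)+d^2\,\I\int_\Theta wyy'+o(d^2).
\end{equation}
(ii) As $d\to0$, any sequence of most informative cheap-talk equilibria is fine. So is any sequence of hybrid equilibria with $L_H^i\le L_C^i+O(d^2)$ for some player $i$.
\end{proposition}

Only the lowest type remains to be compared. Let $h_k=t_k-t_{k-1}$, $\delta_0=\delta(\lo)$ and $\rho=h_1/(4d\delta_0)-1/2$.

\begin{lemma}\label{lem:count}
There is a constant $T^*$, common to both formats, such that along every fine sequence
\[
V_S(\lo)=(2d\delta_0\rho)^2+O(d^3),\qquad N+\rho=T^*/\sqrt d+o(1).
\]
\end{lemma}

Thus $\rho$ is the error made in replacing $T^*/\sqrt d$ by a whole number of labels. Most informative cheap talk satisfies the NITS condition of \citet{CKS},
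\begin{equation}\label{eq:nits}
V_S(\lo)\le\ell_S(d\delta_0),
\end{equation}
for which the Appendix includes a short proof. In the limit, cheap talk therefore rounds to the nearest integer, and no hybrid can round better. The anchor term in \eqref{eq:welfare} then decides the ranking.

\subsection{Uniform-quadratic model}

Take $g=\delta=1$ on $[0,1]$ and quadratic losses. Then $y=2\theta/3$, $w=(1-\theta)/3$ and $G=2\I/81$. For cheap talk, \eqref{eq:welfare} holds exactly:
\[
L_C^R=\frac{d-d^2+V_S(0)}{3},\qquad V_S(0)=\Bigl(\frac1{2N}-dN\Bigr)^2 .
\]
This is the identity of \citet{GHPS}; see also \citet[Lemma~3.1]{JR}. As $d$ falls, the rounding term $V_S(0)/3$ oscillates between $0$ and $d^2/3$. When $\I=1$, this range is more than thirteen times the gap $Gd^2$, which is why Lemma~\ref{lem:count} is needed.

\section{Conclusion}

At low misalignment, an anchored number costs each player at least $(G-o(1))d^2$, whatever the reporting cost and whichever hybrid equilibrium is played. Log-concavity of the prior and monotonicity of the bias serve to make $y$ increasing, which signs $G$. The reporting stage enters the welfare formula only through a calculation on one cell. The same method may therefore apply to other weak signals that accompany cheap talk.

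\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Throughout, $C$ denotes a constant that depends only on the primitives other than $d$. Note that $\epsilon^2\le2\tau$ for $d\le1$. Evenness gives $\ell_i'(e)=2e+\mu_ie^3+o(e^4)$ for some $\mu_i$, as well as $\ell_i''(e)=2+O(e^2)$ and $\ell_i'''(e)=O(e)$. The first-order condition $\av{g\,\ell_R'(a^0-\theta)}=0$ yields $a^0=m+sv+O(h^3)$. Substituting this back, and using that odd powers of $u$ average to zero,
\begin{equation}\label{eq:a0}
a^0=m+sv+\alpha(m)h^4+o(h^4)
\end{equation}
uniformly in $m$, for some continuous function $\alpha$.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:anchor}}]
Expectations are conditional on the cell. Let $\Lambda=\log^2(1/\epsilon)$, and let $O^*(\cdot)$ denote a bound up to a constant times a fixed power of $\Lambda$. By Assumption~\ref{ass}(iii), $q$ is bounded, $S$ is Lipschitz in $(\theta,b)$, $|S|+|\partial_b\log q|\le C(1+|b|)$, and $|\partial_\theta^2q|\le C(1+b^2)q$. By the exponential moment, anchors with $|b|>\Lambda$ contribute less than any power of $\epsilon$ to the moments below.

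\smallskip
\noindent\emph{The action rule.} The sender could report her anchor, so
\begin{equation}\label{eq:dev}
c\kappa(R-b)^2\le c\phi(R-b)\le C\epsilon\,|a(R)-a(b)| .
\end{equation}
In particular, $|R-b|\le C\epsilon$ everywhere.

Fix $|r|\le3\Lambda$, and suppose that $|R-b|\le\eta$ for all states in the cell whenever $|b-r|\le1$. Let $B$ be $[r-\lambda,r]$ or $[r,r+\lambda]$, where $\epsilon\le\lambda\le1/\Lambda$ and $\eta/\lambda\le\sqrt\epsilon$. The events $R\in B$ and $b\in B$ differ only if $b$ is within $\eta$ of an endpoint of $B$. Moreover, $q(\cdot\mid\theta)$ varies by a bounded factor within distance $\lambda$ of $B$. Hence
\begin{align*}
\Pr(R\in B\mid\theta)&=\Pr(b\in B\mid\theta)\{1+O(\eta/\lambda)\}\\
&=\Pr(b\in B\mid m)\{1+uS_m(r)+O^*(\eta/\lambda+\epsilon\lambda)\}.
\end{align*}
Receiver optimality gives $\E[a(R)\mid R\in B]=\E[\theta\mid R\in B]+O(h^3)$. The prior on the cell has mean $a^0+O(h^3)$ and variance $v+O(h^3)$. By monotonicity, $a(r)$ lies between the values of $\E[a(R)\mid R\in B]$ for the two choices of $B$. Bayes' rule therefore gives
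\[
a(r)=a^0+vS_m(r)+O^*(\epsilon\eta/\lambda+\epsilon^2\lambda).
\]

Apply this estimate twice. With $\eta=C\epsilon$ and $\lambda=1/\Lambda$, it shows that $a(r)-a^0=O^*(\epsilon^2)$ for $|r|\le3\Lambda$. By \eqref{eq:dev}, one may then take $\eta=O^*(\epsilon^{3/2})$ and $\lambda=\epsilon^{1/4}$ for $|r|\le2\Lambda$. Writing $\Delta=a(R)-a^0$, it follows that for $|b|\le\Lambda$,
\begin{equation}\label{eq:rule}
\Delta=vS+O^*(\epsilon^{9/4}),\qquad a(b)-a^0=vS+O^*(\epsilon^{9/4}).
\end{equation}
With this $\eta$, monotonicity gives $|a(R)-a(b)|\le a(b+\eta)-a(b-\eta)$, so
\begin{equation}\label{eq:L1}
\int_{-\Lambda}^{\Lambda}|a(R)-a(b)|\,db\le2\eta\{a(2\Lambda)-a(-2\Lambda)\}=O^*(\epsilon^{7/2}).
\end{equation}

\smallskip
\noindent\emph{Moments.} Symmetry of $\omega$ gives $\E_\theta[S^3]=\int S\,\partial_\theta^2q\,db=0$. By \eqref{eq:rule},
\[
\E_\theta[\Delta^2]=\I v^2+O^*(\epsilon^{17/4}),\qquad \E_\theta[S\Delta^2]=O^*(\epsilon^{17/4}).
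\]
Likewise, $f(\theta)=\int(a(b)-a^0)q(b\mid\theta)\,db$ has $f'=\I v+O^*(\epsilon^{9/4})$ and $f''=O^*(\epsilon^{9/4})$ on the cell. Put $M(\theta)=\E_\theta[\Delta]$. By \eqref{eq:L1},
\[
M(\theta)=f(m)+\I vu+O^*(\epsilon^{13/4}),\qquad \E_\theta[S\Delta]=f'(m)+O^*(\epsilon^{13/4}).
\]
Subtract the receiver's conditions $\E[\ell_R'(a^0+\Delta-\theta)]=0$ and $\E[\ell_R'(a^0-\theta)]=0$. This gives $\av{g\,\ell_R''(a^0-\theta)M}=O^*(\epsilon^5)$, that is,
\[
\av{(1+s(m)u+O(\epsilon^2))M}=O^*(\epsilon^5).
\]
It follows first that $f(m)=O^*(\epsilon^{13/4})$, and then that
\[
M(\theta)=\I vu+O^*(\epsilon^{13/4}),\qquad \av{M}=-s\I v^2+O^*(\epsilon^{17/4}).
\]

\smallskip
\noindent\emph{Losses.} Let $e=a^0-\theta-d\delta(\theta)$. By \eqref{eq:a0}, $e=-u+O(\tau)$ and $\av e=sv-d\delta+O(\epsilon\tau)$. The sender's realized loss exceeds $\ell_S(e)$ by
\[
Z=2e\Delta+\Delta^2+O(\epsilon^3|\Delta|)+c\phi(R-b).
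\]
By \eqref{eq:dev}--\eqref{eq:L1}, the last two terms contribute $O^*(\epsilon^{9/2})$ to $\E_\theta[Z]$ and to $\E_\theta[SZ]$. Hence
\[
D_S=\E_\theta[Z]=-2\I vu^2+\I v^2+O^*(\epsilon^{9/4}\tau).
\]
The same calculation with $e=a^0-\theta$ and no cost gives $D_R$.

For fixed $b$, the sender's minimized loss is Lipschitz in $\theta$, uniformly in $b$. By the envelope theorem \citep{MS}, its derivative is almost everywhere the partial derivative at the optimal report. Differentiating $q$ as well, and using $\E_\theta[S]=0$, one has almost everywhere
\begin{align*}
D_S'&=-(1+d\delta'(\theta))\,\E_\theta[\ell_S'(e+\Delta)-\ell_S'(e)]+\E_\theta[SZ]\\
&=-2M(\theta)+2ef'(m)+O^*(\epsilon^{9/4}\tau).
\end{align*}
The average of this expression is $2s\I v^2+2\I v(sv-d\delta)+O^*(\epsilon^{9/4}\tau)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:cell}}]
With $\chi=\theta+d\delta(\theta)-a^0$,
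\[
(\psi V_S^0)'(\theta)=\psi'(\theta)\ell_S(\chi)+\psi(\theta)(1+d\delta'(\theta))\ell_S'(\chi).
\]
Use \eqref{eq:a0} to expand this function, $gV_i^0$ and $2d\psi\delta$ around $m$. Count $u$ and $h$ as having degree one and $d$ as having degree two. The assumed smoothness allows expansion through degree four, with a uniform remainder $o(\tau^2)$.

Only even powers of $h$ occur, so terms of odd degree are odd in $u$ and average to zero. Terms of degree four average to quadratic forms in $(v,d)$ with continuous coefficients. There are no terms of degree zero. Since $\chi=u+(d\delta-sv)+O(\tau^{3/2})$, the terms of degree two in the three functions average to
\[
3\psi'v+2\psi(d\delta-sv),\qquad gv,\qquad 2d\psi\delta .
\]
This proves the lemma for cheap talk. For a hybrid, add $\av{gD_i}$ and
\[
\av{(\psi D_S)'}=\psi(t_+)\av{D_S'}+\av{\psi'}D_S(t_-).
\]
Lemma~\ref{lem:anchor} supplies $\av{D_S'}$, together with $\av{gD_i}=-\I gv^2+o(\tau^2)$ and $D_S(t_-)=-5\I v^2+o(\tau^2)$.
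\end{proof}

\begin{proof}[\textbf{Proof of \eqref{eq:nits}}]
I use monotone iteration, as in \citet{Go}. Consider the map that moves each cutoff to the type whose ideal action is midway between the receiver's actions on the two adjacent cells. This map is continuous and order preserving. If \eqref{eq:nits} fails, the first action exceeds $\lo+2d\delta_0$. Add a degenerate cell $\{\lo\}$ with action $\lo$. The map raises the new cutoff strictly and fixes the others, so its iterates increase to a fixed point. There the first cell is nondegenerate. So is every other cell, since the action above a cutoff $t$ is at least $t+2d\delta(t)$. The fixed point is thus an equilibrium with one more cell, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop}}]
\emph{The weight $g^{2/3}$.} Since $g$ and $\ell_R''$ lie between positive constants, the first-order condition for $a^0$ gives $a^0-t_-\ge h/C$. Therefore
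\begin{equation}\label{eq:width}
h^2\le C\{V_S(t_-)+d^2\}
\end{equation}
in every cheap-talk cell. By Lemma~\ref{lem:anchor}, this also holds in every hybrid cell with $\epsilon$ small.

Let $d\to0$ along cheap-talk equilibria, or along hybrid equilibria whose largest width tends to zero. Put
\[
J_k=g(t_k)^{1/3}\sqrt{V_S(t_k)},\qquad P(\theta)=2\int_{\lo}^\theta\delta g^{2/3}=3g(\theta)^{2/3}y(\theta).
\]
Equation \eqref{eq:env} with $\psi=g^{2/3}$ gives
\begin{equation}\label{eq:J}
J_k^2-J_{k-1}^2=d\{P(t_k)-P(t_{k-1})\}+O(h_k\tau_k^2),
\end{equation}
an estimate that is trivial when $h_k$ is not small. By \eqref{eq:width}, it implies $J_k^2+d\le(1+Ch_k)(J_{k-1}^2+d)$. The widths have a fixed sum, so $J_k^2+d\le C(J_0^2+d)$. Using \eqref{eq:width} again,
\begin{equation}\label{eq:tau}
\max_k\tau_k=O\bigl(V_S(\lo)+d\bigr).
\end{equation}

\smallskip
\noindent\emph{The weight $w$.} Suppose the largest width tends to zero. Add \eqref{eq:loss} to \eqref{eq:env} with $\psi=w$, multiply by $h_k$, and sum over cells. Continuity of $V_S$ and \eqref{eq:yw} give
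\begin{multline}\label{eq:sum}
L^i=w(\lo)V_S(\lo)+2d\int_\Theta w\delta\\
+\sum_kh_k\Bigl\{Q_i+Q_w+2\I v_k\bigl[(sw-w')v_k-dw\delta\bigr]+o(\tau_k^2)\Bigr\}.
\end{multline}

\smallskip
\noindent\emph{Part (i).} Along a fine sequence, $\tau_k=O(d)$ by \eqref{eq:tau}. Summing \eqref{eq:J} then gives
\begin{equation}\label{eq:level}
J_k^2=dP(t_k)+O(d^2).
\end{equation}
By Lemma~\ref{lem:anchor} and \eqref{eq:a0}, $V_S(t_k)=3v_k+o(d)$. Hence $v_k=dy(m_k)+o(d)$ uniformly in $k$. Up to $o(d^2)$, the sum in \eqref{eq:sum} is therefore $d^2$ times a Riemann sum. The terms $Q_i+Q_w$ give the constant $K_i$. By \eqref{eq:yw} and an integration by parts, the coefficient of $\I$ converges to
\[
\int_\Theta2y\bigl[(sw-w')y-w\delta\bigr]=-\int_\Theta(2w'y^2+3wyy')=\int_\Theta wyy'.
\]

\smallskip
\noindent\emph{Part (ii).} For cheap talk, the claim follows from \eqref{eq:nits} and \eqref{eq:tau}. By part (i), a hybrid sequence as in the statement then satisfies $L_H^i\le2d\int w\delta+O(d^2)$.

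Consider any hybrid cell. The sender's gain from moving the action is bounded, so $|R-b|\le K$ for a fixed $K$. If $a(0)\ge m$, states in the lowest quarter of the cell with $b\ge K$ receive an action at least $h/4$ too high. If $a(0)<m$, states in the highest quarter with $b\le-K$ receive an action at least $h/4$ too low. Either event has probability at least $h/C$, so $L_H^i\ge h^3/C-Cd^2$.

Hence the largest width tends to zero, and so does $V_S(\lo)\le C(h_1+d)^2$. Now \eqref{eq:tau} and \eqref{eq:sum} give $w(\lo)V_S(\lo)=O\bigl(d^2+V_S(\lo)^2\bigr)$. Since $w(\lo)>0$, it follows that $V_S(\lo)=O(d^2)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:count}}]
Let $\gamma=\delta g^{1/3}$. By \eqref{eq:width}, $h_1=O(d)$. Lemma~\ref{lem:anchor} and \eqref{eq:a0} then give $V_S(t_\pm)=(h_1/2\pm d\delta_0)^2+O(d^3)$ in the first cell. This proves the first claim and shows that $J_1=2d\gamma(\lo)(\rho+1)+O(d^2)$.

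Now take a cell $k\ge2$. Its lowest type $t_-$ loses at least $\ell_S(d\delta(t_-))$ under label $k-1$, whose actions do not exceed $t_-$. If $h<2d\delta(t_-)$, she would lose strictly less by choosing label $k$ and reporting her anchor, since the action then exceeds $t_-$ with positive probability. Indifference therefore requires
\[
V_S(t_-)\ge\ell_S(d\delta(t_-))\qquad\text{and}\qquad h\ge2d\delta(t_-).
\]
Thus $\epsilon=O(h)$, and Lemma~\ref{lem:anchor} gives $D_S=O(dh^2)$. Also $V_S(t_\pm)\ge h^2/C$, by \eqref{eq:a0} at the right end and by \eqref{eq:width} at the left end. Hence $\sqrt{V_S}=\sqrt{V_S^0}+O(dh)$ at both ends. Since $h^2=O(d)$,
\begin{align*}
g(t_\pm)^{1/3}\sqrt{V_S(t_\pm)}&=g^{1/3}\,(1\pm sh/6)\,\bigl|h/2\pm(d\delta-sv)\bigr|+O(dh)\\
&=g^{1/3}\,|h/2\pm d\delta|+O(dh).
\end{align*}
The last absolute value can be dropped because $h\ge2d\delta(t_-)$. So $J_k+J_{k-1}=g^{1/3}h(1+O(d))$. Dividing \eqref{eq:J} by this sum and setting $z_k=J_k/\sqrt d$,
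\[
z_k-z_{k-1}=2\sqrt d\,\gamma(m_k)(1+O(d)).
\]

To count these steps, change coordinates so that they have equal length. Choose $F\in C^2(\R)$ with $F\circ P=1/(2\gamma)$ on $\Theta$, and put $T(z)=\int_0^zF(x^2)\,dx$. By \eqref{eq:level}, the $z_k$ are bounded and
\[
\Bigl(\frac{z_k+z_{k-1}}2\Bigr)^2=\frac{z_k^2+z_{k-1}^2}{2}+O(d)=P(m_k)+O(d).
\]
The midpoint rule gives $T(z_k)-T(z_{k-1})=\sqrt d\,(1+O(d))$. Summing over $k\ge2$,
\[
(N-1)\sqrt d=T(z_N)-T(z_1)+O(d).
\]
Finally, $T(z_1)=(\rho+1)\sqrt d+O(d)$, and $T(z_N)=T^*+O(d)$ with $T^*=T\bigl(P(\hi)^{1/2}\bigr)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm}}]
Write
\[
y(\theta)=\frac23\int_0^{\theta-\lo}\delta(\theta-x)\Bigl(\frac{g(\theta-x)}{g(\theta)}\Bigr)^{2/3}dx .
\]
By Assumption~\ref{ass}(i), the integrand is positive and nondecreasing in $\theta$. So $y$ is strictly increasing. Since $w$ and $y$ are positive in the interior of $\Theta$, $G>0$.

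Suppose that $L_H^i-L_C^i<G'd^2$ for some player $i$ along a sequence with $d\to0$. By Proposition~\ref{prop}(ii), both sequences of equilibria are fine. By Lemma~\ref{lem:count} and \eqref{eq:nits}, $|\rho_C|\le1/2+o(1)$, and $\rho_H-\rho_C$ is within $o(1)$ of an integer. Hence $|\rho_H|\ge|\rho_C|-o(1)$. The lowest type's loss in the hybrid is therefore at least her cheap-talk loss minus $o(d^2)$. Equation \eqref{eq:welfare} now gives $L_H^i-L_C^i\ge Gd^2-o(d^2)$, which contradicts $G'<G$.
\end{proof}

\end{document}
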